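\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\restr}[1]{|_{#1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\Reach}{\operatorname{Reach}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Small Live Markings of Petri Nets by a Direct Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Petri net, structural liveness, conservative net,
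Diophantine approximation}

\begin{abstract}
We give a short proof of the theorem of Jan\v{c}ar, Leroux, and
Val\r{u}\v{s}ek that a Petri net with a live bottom strongly connected
component has a live marking of at most doubly exponential size.
This theorem places structural liveness of conservative nets, and of
structurally bounded nets, in EXPSPACE. Our proof removes tokens from an
oversized live marking, in a direction supplied by Dirichlet's
approximation theorem. It relies on textbook facts only, and it yields
the bound for every structurally live net.
\end{abstract}

\maketitle

\section{Introduction}

A marking of a Petri net is \emph{live} if no execution from it can
disable an action forever. The \emph{structural liveness} problem is to
decide whether a given net has a live marking. Jan\v{c}ar and
Purser~\cite{JP19} showed that it is decidable and EXPSPACE-hard.

Jan\v{c}ar, Leroux, and Val\r{u}\v{s}ek~\cite{JLV26} determined its
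complexity for conservative nets and for structurally bounded nets, where
it is EXPSPACE-complete. The upper bound comes from their main theorem:
if the reachability graph of a net has a live bottom strongly connected
component (SCC), then the net has a live marking of at most doubly
exponential (2-exp) size. They describe exponentially many mutually
reachable markings by one system of linear and divisibility constraints,
bound a solution of the system, and prove that all its solutions are live.
The last part depends on Leroux's bound on the lengths of executions
between mutually reachable markings~\cite{Ler19}.

\emph{Our contribution.}
We prove that theorem by a descent. Let $x$ be a suitably chosen live
marking. If $x$ is too big, we remove from it a comparatively small
vector of tokens that is almost parallel to $x$. Suppose that the
resulting marking $x'$ can reach a marking $y$ at which some action is
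dead. Up to a small error, this execution converts $x$ into tokens on the
large components of $y$. Scaling down, we find a \emph{short} action
sequence that converts the removed vector \emph{exactly} into tokens on
those components. From $x$ we can perform the short sequence and then copy
the execution from $x'$. We arrive at $y$ with extra tokens on its large
components, and these cannot revive the dead action. This is impossible,
so $x'$ is live too.

The argument needs no bound for mutual reachability, no comparison of
virtual and standard reachability, no quasi-dead markings, and no encoding
of groups by linear systems. We take for granted only Dickson's lemma,
Cramer's rule, and the theorems of Carath\'eodory and Dirichlet.
As no execution ever has to be reversed, the hypothesis on bottom SCCs
can be dropped: the 2-exp bound holds for \emph{all} structurally live nets.

\emph{Related research.}
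We keep the notation of~\cite{JLV26} and two of its preparatory ideas,
for which we include proofs. One is to handle dead markings by Rackoff's
technique~\cite{Rac78}. The other, which builds on~\cite{Ler19}, is to
separate small components from large ones by growing thresholds, and to
view the small ones as a control state.

Our final step, which performs a short sequence at a large marking so that
surplus tokens land where they are harmless, follows a pumping argument for
population protocols by Czerner, Esparza, and
Leroux~\cite[Lemma~5.2]{CEL22}; Leroux~\cite{Ler22} treats protocols with
leaders by means of control states and small cycles. In that setting the
direction of pumping is fixed by the input state, whereas we have to find
one. For this we use the idea of Frank and Tardos~\cite{FT87} that a
simultaneous Diophantine approximation of a vector inherits the
homogeneous linear inequalities with small integer coefficients that the
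vector satisfies.

\emph{Organization of the paper.}
Section~\ref{sec:def} fixes the notation, states the results, and derives
the EXPSPACE upper bound. The descent is in Section~\ref{sec:upper}.
It uses two statements about cones, which are proved in
Section~\ref{sec:cones}.

\section{Basic Definitions, and Results}\label{sec:def}

We write $[i,j]$ for the set of integers from $i$ to $j$, and we assume
$d\geq 1$ throughout.

\para{Vectors, norms, cones.}
For $x\in\setR^d$ let $\norm{x}=\max_i|x(i)|$ and
$\norm{x}_1=\sum_i|x(i)|$, and let $x\restr{I}$ be the restriction of $x$
to $I\subseteq[1,d]$. Vectors are compared component-wise, and
$e_1,\dots,e_d$ are the unit vectors. For a finite $G\subseteq\setZ^d$,
the set $\cone(G)$ consists of the nonnegative real combinations of
elements of $G$. A \emph{sum of at most $n$ elements of $G$} may repeat
elements, which are then counted with multiplicity; the empty sum is $\zero$.

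\para{Petri nets and their restrictions.}
A \emph{$d$-dim net} $A$ is a finite set of \emph{actions}
$a=(a_-,a_+)\in\setN^d\times\setN^d$, and $\norm{A}$ is the largest number
occurring in them ($0$ if $A=\emptyset$). The \emph{displacement} of $a$ is
$\Delta(a)=a_+-a_-$; we extend $\Delta$ additively to action sequences.
The action $a$ is \emph{enabled} at a \emph{marking} $x\in\setN^d$ if
$x\geq a_-$, and then $x\step{a}x+\Delta(a)$. Chaining such steps gives
\emph{executions} $x\step{\sigma}y$. In this case $\sigma$ is
\emph{executable} from $x$, and $y$ belongs to the set $\Reach(x)$ of
markings \emph{reachable} from $x$.

For $I\subseteq[1,d]$, the \emph{restricted net} $A\restr{I}$ ignores the
components outside $I$. Its markings are the vectors in $\setN^I$, and its
actions keep their names from $A$. In particular, $A\restr{\emptyset}$ has
one marking, which enables everything. In each component, an action
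requires at most $\norm{A}$ tokens and makes a change of at most
$\norm{A}$, so the following facts are immediate.

\begin{prop}[\textbf{Transferring executions}]\label{prop:basic}\hfill
\begin{enumerate}
\item If $x\step{\sigma}y$, then $x+w\step{\sigma}y+w$ for all
$w\in\setN^d$, and $x\restr{I}\step{\sigma}y\restr{I}$ in $A\restr{I}$.
\item If $\sigma$ is executable from $x\restr{I}$ in $A\restr{I}$, and
$x(j)\geq\norm{A}\cdot|\sigma|$ for all $j\notin I$, then $\sigma$ is
executable from $x$ in $A$.
\end{enumerate}
\end{prop}

\para{Liveness, bottom SCCs, boundedness.}
An action is \emph{dead at} $y$ if it is enabled nowhere in $\Reach(y)$.
As in~\cite{JLV26}, a marking is \emph{dead} if \emph{at least one} action
is dead at it. A marking $x$ is \emph{live} if $\Reach(x)$ contains no dead
marking; all of $\Reach(x)$ is then live. A net with a live marking is
\emph{structurally live}. A \emph{bottom SCC} is a nonempty set $X$ of
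markings with $\Reach(x)=X$ for all $x\in X$; it is \emph{live} if its
markings are.

A net is \emph{structurally bounded} if all the sets $\Reach(x)$ are
finite. This includes the \emph{conservative} nets, in which all actions
preserve some sum of the components with positive weights.

\para{Classical tools.}
Besides Cramer's rule, we use the following three facts.
\begin{itemize}
\item \emph{Dickson's lemma}~\cite{Dic13}. Every infinite sequence
$x_1,x_2,\dots$ in $\setN^d$ has $x_k\leq x_\ell$ for some $k<\ell$.
\item \emph{Carath\'eodory's theorem}~\cite[Chapter~7]{Sch86}. Every vector
in $\cone(G)$ is a nonnegative combination of linearly independent elements
of $G$.
\item \emph{Dirichlet's theorem}~\cite[Chapter~6]{Sch86}. For
$\alpha\in\setR^d$ and an integer $R\geq1$, there are $s\in[1,R^d]$ and
$v\in\setZ^d$ with $\norm{v-s\alpha}<1/R$. (Cut the half-open unit cube into
$R^d$ half-open cubes of side $1/R$. Modulo $\setZ^d$, two of the points
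$\zero,\alpha,\dots,R^d\alpha$ lie in the same one.)
\end{itemize}

\para{Integer vectors near cones.}
In the next two statements, proved in Section~\ref{sec:cones},
$M\geq\max\{2,d\}$ is an integer, and
\begin{equation}\label{eq:Nh}
N=M^{2d},\qquad h=N^{3\cdot 2^d}.
\end{equation}

\begin{prop}[\textbf{An integer vector near a cone lies in it}]
\label{prop:cramer}
Let $G\subseteq[-M,M]^d$ and $v\in\setZ^d$. If $\norm{v-z}<1/N$ for some
$z\in\cone(G)$, then there is $D\in[1,N]$ such that $Dv$ is a sum of at most
$N\norm{v}$ elements of $G$.
\end{prop}

\begin{lem}[\textbf{One small vector for all nearby cones}]
\label{lem:direction}
Let $\mathcal{G}$ be a family of at most $2^d$ subsets of $[-M,M]^d$.
For every nonzero $x\in\setN^d$ there is a nonzero $u\in\setN^d$ with
$\norm{u}\leq h$ such that:
\begin{itemize}
\item[(a)] if $x(i)\leq\norm{x}/h$, then $u(i)=0$;
\item[(b)] if $G\in\mathcal{G}$ and $\norm{x-z}\leq\norm{x}/h$ for some
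$z\in\cone(G)$, then $u$ is a sum of at most $h$ elements of $G$.
\end{itemize}
\end{lem}

\para{The main result.}
A function $f\colon\setN^2\to\setN$ is \emph{2-exp} if
$f(n,d)\leq(2+n)^{2^{p(d)}}$ for a polynomial $p$. The main theorem
of~\cite{JLV26} is the case of the following one in which $A$ has a live
bottom SCC.

\begin{thm}[\textbf{Structurally live nets have 2-exp live markings}]
\label{thm:main}
There is a 2-exp function $f$ such that every structurally live $d$-dim net
$A$ has a live marking $x$ with $\norm{x}\leq f(\norm{A},d)$.
One can take $f(n,d)=(2+n)^{2^{O(d^2)}}$.
\end{thm}

\begin{cor}[\textbf{EXPSPACE upper bound}]\label{cor:expspace}
Structural liveness is in EXPSPACE for structurally bounded nets, and hence
for conservative nets.
\end{cor}
\begin{proof}
Let $A$ be structurally bounded, and let $h$ be given by~\eqref{eq:Nh} for
$M=d\,(2+\norm{A})$. We claim that $\norm{y}\leq h\norm{x}$ whenever
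$y\in\Reach(x)$. Otherwise $y$ is within distance $\norm{y}/h$ of the point
$y-x$ of $\cone(G)$, where $G=\{\Delta(a)\mid a\in A\}$.
Lemma~\ref{lem:direction}, applied to $y$ and $\{G\}$, then gives a sequence
with a nonzero displacement $u\geq\zero$. It can be repeated forever from a
large enough marking, which contradicts structural boundedness.

It thus suffices to test each $x$ with $\norm{x}\leq f(\norm{A},d)$ for
liveness within the graph of markings of norm at most
$h\cdot f(\norm{A},d)$. These markings have exponentially many bits, so in
exponential space we can enumerate them and, by Savitch's theorem, decide
reachability between them.
\end{proof}

\begin{rem}
The matching lower bound is proved in~\cite[Section~6]{JLV26}, and we do not
revisit it. Corollary~\ref{cor:expspace} uses boundedness to test the
candidate markings; we make no complexity claim for general nets.
\end{rem}

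\section{Upper Bound (Proof of Theorem~\ref{thm:main})}\label{sec:upper}

Section~\ref{sec:descent} contains the descent. The two preparatory lemmas
stated there are proved in Sections~\ref{sec:dead} and~\ref{sec:control}.
We fix a structurally live $d$-dim net $A$ and start with some terminology.

\para{Thresholds.}
We put
\[
m=2+\norm{A},\qquad K=m^{(d+2)^d},\qquad E=54\,d^2\,2^d,\qquad
\lambda_k=K^{E^k}\ \ (k\in\setN).
\]
A marking $x$ is \emph{large outside} $I\subseteq[1,d]$ if
$x(j)\geq\lambda_{|I|+1}$ for all $j\notin I$.

\para{Control states, short cycles, tours.}
Let $Q$ be a finite bottom SCC of a net $A\restr{I}$; we call its elements
\emph{states}. A \emph{path} is an execution of $A\restr{I}$ that starts,
and hence stays, in $Q$. It is a \emph{cycle on $q$} if it starts and ends
in $q$. We denote a path and its action sequence by the same letter.
Displacements are always taken in $A$, so the displacement of a cycle is a
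vector in $\setZ^d$ that vanishes on $I$.

A cycle is \emph{short} if its length is at most $|Q|$. A \emph{tour} is a
cycle of length at most $|Q|^2$ that visits all states; joining $|Q|$
shortest paths gives a tour on any given state. Into a cycle that visits
all states, we can insert any collection of cycles. Conversely, a nonempty
short cycle can be cut out of any path of length at least $|Q|$. By
repeated cutting, every path $\sigma$ satisfies
\begin{equation}\label{eq:decomp}
\Delta(\sigma)=c+r,\quad
\text{$c$ a sum of displacements of short cycles},\quad
\norm{r}\leq m|Q|.
\end{equation}
If $\sigma$ is a cycle, then what remains is itself a short cycle, and we
can take $r=\zero$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:descent}

The first lemma says where extra tokens are harmless. The second provides
the marking from which the descent starts.

\begin{lem}[\textbf{Adding tokens to large components preserves deadness}]
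\label{lem:dead}
Let $y$ be a dead marking, and let $w\in\setN^d$ satisfy $w(i)=0$ whenever
$y(i)<K$. Then $y+w$ is dead.
\end{lem}

\begin{lem}[\textbf{Small control states with a recoverable tour}]
\label{lem:control}
There are $I\subseteq[1,d]$, a bottom SCC
$Q\subseteq[0,\lambda_{|I|}-1]^I$ of $A\restr{I}$, and $q\in Q$ such that:
\begin{itemize}
\item[(a)] the set
$S=\{x\in\setN^d\mid x\text{ is live and large outside }I,\ x\restr{I}=q\}$
is nonempty;
\item[(b)] there are a tour $\tau$ on $q$ and a cycle $\rho$ on $q$ with
$\Delta(\tau\rho)\geq\zero$.
\end{itemize}
\end{lem}

\noindent
We fix such $I,Q,q,S,\tau,\rho$, put $M=(\lambda_{|I|})^{3d}$, and define
$N$ and $h$ by~\eqref{eq:Nh}. Since $|Q|\leq(\lambda_{|I|})^d$, and by the
choice of $E$, we have
\[
\max\{2,\,d,\,K,\,m|Q|^2\}\leq M\leq N,\qquad N^6\leq h,\qquad
\lambda_{|I|+1}=h^3.
\]
For each $T\subseteq[1,d]$ let
\[
G_T=\{e_i\mid i\in T\}\cup
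\{-\Delta(\gamma)\mid\gamma\text{ is a short cycle}\}
\ \subseteq\ [-M,M]^d.
\]

\para{A nonnegative cycle through all states.}
By~\eqref{eq:decomp}, the vector
$\Delta(\tau)=\Delta(\tau\rho)-\Delta(\rho)$ belongs to $\cone(G_{[1,d]})$,
and its norm is at most $M$. By Proposition~\ref{prop:cramer}, some multiple
$D\Delta(\tau)$ with $D\in[1,N]$ is a sum of at most $N^2$ elements of
$G_{[1,d]}$. For each summand $-\Delta(\gamma)$ we insert $\gamma$ into
$\tau^D$. The result is a cycle $\theta$ on $q$ that visits all states, and
$\Delta(\theta)$ is the sum of the remaining summands, which are unit
vectors. Hence
\begin{equation}\label{eq:theta}
\Delta(\theta)\geq\zero,\qquad
\norm{\Delta(\theta)}_1\leq N^2<h,\qquad
m|\theta|\leq NM+N^2M\leq h.
\end{equation}

\para{Removing tokens.}
Choose $x\in S$ with the least $\norm{x}_1$. We show that $\norm{x}\leq h^5$.
This proves the theorem, because
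\[
h^5\leq(\lambda_{d+1})^2=m^{2(d+2)^dE^{d+1}}=(2+\norm{A})^{2^{O(d^2)}}.
\]
Suppose that $\norm{x}>h^4\cdot h$. Let $u$ be given by
Lemma~\ref{lem:direction} for $x$ and the family of all sets $G_T$, and put
\[
x'=x+\Delta(\theta)-hu.
\]
If $u(i)>0$, then $x(i)>h^4$ by Lemma~\ref{lem:direction}(a); hence
$i\notin I$ and $x'(i)\geq h^4-h^2\geq h^3$. If $u(i)=0$, then
$x'(i)\geq x(i)$, with equality for $i\in I$. Thus $x'$ is a marking that is
large outside $I$ and has $x'\restr{I}=q$. By~\eqref{eq:theta} and
$1\leq\norm{u}\leq h$, we also have
\[
\norm{x'}_1<\norm{x}_1\qquad\text{and}\qquad\norm{x-x'}\leq h^2.
\]
The choice of $x$ therefore implies that $x'$ is not live. We fix an
execution $x'\step{\sigma}y$ with $y$ dead, and set
$T=\{i\mid y(i)\geq K\}$.

\para{Converting the removed tokens.}
The sequence $\sigma$ is a path from $q$, so $y-x'=c+r$ as
in~\eqref{eq:decomp}. Let $\bar{y}$ agree with $y$ on $T$ and be zero
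elsewhere. The point $z=\bar{y}-c$ lies in $\cone(G_T)$ and satisfies
$x'-z=(y-\bar{y})-r$. Consequently,
\[
\norm{x-z}\leq h^2+K+M\leq h^4<\norm{x}/h.
\]
By Lemma~\ref{lem:direction}(b), $hu$ is a sum of at most $h^2$ elements of
$G_T$. In other words,
\[
hu=w-\Delta(\gamma_1)-\dots-\Delta(\gamma_n),
\]
where $w\in\setN^d$ is zero outside $T$, the $\gamma_j$ are short cycles,
and $n\leq h^2$. Inserting $\gamma_1,\dots,\gamma_n$ into $\theta$ gives a
cycle $\theta'$ on $q$ with
\[
\Delta(\theta')=\Delta(\theta)-hu+w\qquad\text{and}\qquad
m|\theta'|\leq h+h^2M\leq h^3.
\]
As $x\restr{I}=q$ and $x(j)\geq h^3$ for all $j\notin I$,
Proposition~\ref{prop:basic} yields the execution
\[
x\step{\theta'}x'+w\step{\sigma}y+w.
\]
The marking $y+w$ is dead by Lemma~\ref{lem:dead}, which contradicts the
liveness of $x$.\qed

\subsection{Dead markings}\label{sec:dead}

The following is Rackoff's induction~\cite{Rac78}, with our constants.

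\begin{proof}[Proof of Lemma~\ref{lem:dead}]
Let $a$ be an action that is dead at $y$, and put $K_k=m^{(d+2)^k}$.
We show by induction on $k=|J|$, for $J\subseteq[1,d]$, that if a sequence
ending with $a$ is executable from a marking $x_0$ of $A\restr{J}$, then so
is such a sequence of length at most $K_k/m$.

For $k=0$ the sequence $a$ will do. For $k\geq1$ put $b=K_{k-1}$, and let
$x_0,x_1,\dots,x_n$ be the markings of a shortest execution from $x_0$ to a
marking that enables $a$; they are pairwise distinct. If they all lie in
$[0,b-1]^J$, then $n+1\leq b^d$. Otherwise let $x_j$ be the first one with
$x_j(i)\geq b$ for some $i\in J$, so that $j\leq b^d$. By the induction
hypothesis for $J\smallsetminus\{i\}$ and Proposition~\ref{prop:basic}, a
sequence of length at most $b/m$ ending with $a$ is executable from $x_j$.
In both cases we obtain a sequence of length at most
$b^d+b/m\leq b^{d+2}/m=K_k/m$.

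If $a$ were not dead at $y+w$, a sequence of length at most $K/m$ ending
with $a$ would thus be executable from $y+w$. The markings $y$ and $y+w$
agree on $\{i\mid y(i)<K\}$, so by Proposition~\ref{prop:basic} this
sequence would be executable from $y$ as well, a contradiction.
\end{proof}

\subsection{Control states}\label{sec:control}

Two minimal choices determine the set $I$ of small components.

\begin{proof}[Proof of Lemma~\ref{lem:control}]
For a marking $x$, let $\mathcal{I}(x)$ be the family of all
$I\subseteq[1,d]$ such that some marking in $\Reach(x)$ is large outside $I$.
This family contains $[1,d]$, and it can only shrink along an execution.
Among the live markings choose $x_0$ with an inclusion-minimal family. Then
\begin{equation}\label{eq:stable}
\mathcal{I}(x)=\mathcal{I}(x_0)\quad\text{for all }x\in\Reach(x_0).
\end{equation}
Let $I$ be an inclusion-minimal member of $\mathcal{I}(x_0)$. After replacing
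$x_0$ with a marking reachable from it, we may assume that $x_0$ is large
outside $I$.

Put $b=\lambda_{|I|}$, and note that $\lambda_{|I|+1}\geq b+mb^{2d}$.
By Proposition~\ref{prop:basic}(2), if $x$ is large outside $I$, then every
execution of $A\restr{I}$ from $x\restr{I}$ of length at most $b^{2d}$
\emph{lifts} to an execution of $A$ from $x$. The lifted execution leaves at
least $b$ tokens in each component outside $I$.

Suppose that $x_0\restr{I}$ can reach, in $A\restr{I}$, a marking outside
$[0,b-1]^I$. A shortest such execution has length at most $b^d$. Its lift
ends with at least $b$ tokens in some $i\in I$ and in all components outside
$I$. Hence $I\smallsetminus\{i\}\in\mathcal{I}(x_0)$, contrary to the
minimality of $I$. The reachability set of $x_0\restr{I}$ is therefore
contained in $[0,b-1]^I$. It includes a bottom SCC $Q$ of $A\restr{I}$,
which can be entered in fewer than $b^d$ steps.

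We lift these steps to $A$; from then on, the restriction to $I$ stays in
$Q$. We continue by alternating two moves forever: go to a marking that is
large outside $I$, using~\eqref{eq:stable}, and lift a tour. This gives an
infinite execution
\[
x_0\step{\rho_0}x_1\step{\tau_1\rho_1}x_2\step{\tau_2\rho_2}x_3\ \cdots
\]
in which, for all $k\geq1$, the marking $x_k$ is live and large outside $I$,
and $\tau_k$ is a tour on $x_k\restr{I}\in Q$. Some state $q$ equals
$x_k\restr{I}$ for infinitely many $k\geq1$, and by Dickson's lemma two of
these indices $k<\ell$ satisfy $x_k\leq x_\ell$. Now $x_k$ witnesses~(a),
while $\tau=\tau_k$ and the rest $\rho$ of the execution from $x_k$ to
$x_\ell$ witness~(b).
\end{proof}

\section{Bounds on Integer Vectors near Cones}\label{sec:cones}

It remains to prove Proposition~\ref{prop:cramer} and
Lemma~\ref{lem:direction}. Recall that $M\geq\max\{2,d\}$, $N=M^{2d}$, and
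$h=N^{3\cdot2^d}$.

\begin{proof}[Proof of Proposition~\ref{prop:cramer}]
By Carath\'eodory's theorem, $z$ is a nonnegative combination of linearly
independent elements of $G$. We complete these with unit vectors to the
columns of a nonsingular $d\times d$ matrix $B$, and put
$D=|\det B|\leq d!\,M^d\leq N$. By Cramer's rule, $C=DB^{-1}$ is an integer
matrix with entries of absolute value at most $(d-1)!\,M^{d-1}$. Since
$d^2(d-1)!\,M^{d-1}\leq(dM)^d\leq N$, we have $\norm{Cy}_1\leq N\norm{y}$
for all $y\in\setR^d$.

The vector $Cz$ is nonnegative, and it is zero at the positions of the added
columns. The integer vector $Cv$ differs from $Cz$ by less than $1$ in every
component, so it shares both properties. Hence $Dv=B(Cv)$ is a sum of
$\norm{Cv}_1\leq N\norm{v}$ elements of $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:direction}]
Put $L=N^{2^d}$, so that $h=L^3$ and $2N\leq(2N)^d\leq N^{2d}\leq L$.
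Dirichlet's theorem, for $\alpha=x/\norm{x}$ and $R=2N$, gives $s\in[1,L]$
and $v\in\setZ^d$ with
\[
\norm{v-s\alpha}<\frac{1}{2N}.
\]
Since $s\alpha$ is nonnegative and has norm $s$, the same is true of the
integer vector $v$. Moreover, every $z\in\setR^d$ with
$\norm{x-z}\leq\norm{x}/h$ satisfies
\begin{equation}\label{eq:scaled}
\Bigl\lVert v-\frac{s}{\norm{x}}\,z\Bigr\rVert
<\frac{1}{2N}+\frac{s}{h}\leq\frac1N.
\end{equation}

If $x(i)\leq\norm{x}/h$, then~\eqref{eq:scaled} for $z=x-x(i)e_i$ shows that
$v(i)=0$. If $G\in\mathcal{G}$ satisfies the premise of~(b),
then~\eqref{eq:scaled} and Proposition~\ref{prop:cramer} give $D_G\in[1,N]$
such that $D_Gv$ is a sum of at most $Ns$ elements of $G$. Let $P$ be the
product of these at most $2^d$ numbers $D_G$, so that $1\leq P\leq L$, and
put $u=Pv$. Then $u$ is nonzero, $\norm{u}\leq L^2\leq h$, and (a) holds.
Finally, for each $G$ as in~(b), the vector $u=(P/D_G)\cdot D_Gv$ is a sum
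of at most $PNs\leq L^3=h$ elements of $G$.
\end{proof}

\end{document}
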